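\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbf 1}}
\def\Bin{{\rm Bin}}
\def\qed{\hfill $\Box$ \smallskip}

\begin{document}

\title{On the probability of error of the edited nearest neighbor rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edited nearest neighbor rule deletes every observation whose label disagrees with the majority of its $k$ nearest neighbors, and then classifies by the nearest survivor. In 1972 Wilson gave a formula for its asymptotic probability of error and concluded that the rule improves on the $k$-nearest neighbor rule. The argument has been known to be incomplete since 1977. We identify the limit for every density on $\R^d$ and show that Wilson's formula is false for all odd $k$ and all $d$, although its error is exponentially small in $d$. For $k=3$, the value that Wilson recommended, we prove that the edited rule is nevertheless asymptotically at least as good as the $k$-nearest neighbor rule for every distribution. For larger $k$ we prove this up to a term of order $(\log k)/k$, and without that term for densities in dimension $d\ge c\log k$.
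\end{abstract}

\section{Introduction}

Consider independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of a random pair $(X,Y)$ with values in $\R^d\times\{0,1\}$. Write $\mu$ for the law of $X$ and put $\eta(x)=\PROB\{Y=1\mid X=x\}$. The Bayes classifier $g^*(x)=\IND_{\eta(x)>1/2}$ is correct at $x$ with probability
\[
p(x)=\max\{\eta(x),1-\eta(x)\}~,
\]
and its probability of error is $L^*=1-\EXP\, p(X)$.

Fix an odd integer $k=2m-1$. We say that the observation $(X_i,Y_i)$ \emph{survives} if $Y_i$ equals the majority label of the $k$ nearest neighbors of $X_i$ among the other $n-1$ observations. The \emph{edited nearest neighbor rule} $g_n$ of Wilson \cite{Wil72} gives $x$ the label of the nearest surviving observation. Distances are Euclidean, and of two equally distant observations the earlier one is regarded as nearer. If nothing survives, we set $g_n=0$. Our subject is the behavior, for fixed $k$ and $n\to\infty$, of
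\[
L_n=\PROB\{g_n(X)\ne Y\mid X_1,Y_1,\ldots,X_n,Y_n\}~.
\]

Recall that
\begin{equation}
\label{excess}
L_n=L^*+\int (2p(x)-1)\IND_{g_n(x)\ne g^*(x)}\,\mu(dx)~.
\end{equation}
Accordingly, all limits in this paper are of the form
\[
L(\psi)=L^*+\EXP\left[(2p(X)-1)\,\psi(p(X))\right]
\]
for some function $\psi$ on $[1/2,1]$. For example, the asymptotic probability of error of the ordinary $k$-nearest neighbor rule is
\[
L_{k\rm NN}=L(\beta_k)~, \quad\text{where}\quad \beta_k(p)=\PROB\{\Bin(k,p)<m\}~.
\]
If the observations near $x$ had independent fates, the limit for the edited rule would be $L(w_k)$, where
\begin{equation}
\label{wilson}
w_k(p)=\frac{(1-p)\beta_k(p)}{(1-p)\beta_k(p)+p(1-\beta_k(p))}~.
\end{equation}
This is Wilson's formula. Since $w_k\le\beta_k$, it would imply that the edited rule is at least as good as the $k$-nearest neighbor rule. However, nearby observations vote on each other and share their voters, and this dependence does not fade as $n$ grows.

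We show that if $\mu$ has a density, then $L_n\to L(\psi_{k,d})$ for a function $\psi_{k,d}$ determined by $k$ and $d$ alone. This function differs from $w_k$ for all $k$ and $d$, but tends to $w_k$ as $d\to\infty$. Our main result is that, for $k=1$ and $k=3$,
\[
\limsup_{n\to\infty}\EXP L_n\le L_{k\rm NN}
\]
for every distribution of $(X,Y)$. For $k\ge5$ we do not prove this inequality in full. We obtain it with an additional term of order $(\log k)/k$, and without that term for densities in high dimension.

In what follows, $\lambda$ is Lebesgue measure, $B_{x,r}=\{z:\|z-x\|\le r\}$, and $q=1-p$. The letter $c$ stands for positive universal constants, not always the same.

\subsubsection*{Related work}

The asymptotic error of the $k$-nearest neighbor rule was found by Cover and Hart \cite{CoHa67} under continuity conditions, which were removed by Stone \cite{Sto77} and Devroye \cite{Dev81}.

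Wilson \cite{Wil72} introduced editing and singled out the case $k=3$. Wagner \cite{Wag73} simplified one step of his argument, the convergence of the nearest survivor to $X$, and Tomek \cite{Tom76} experimented with repeated editing. The rule with $k=3$ remains a standard way of cleaning noisy or imbalanced training data; see Batista, Prati, and Monard \cite{BaPrMo04}.

The work closest to ours is that of Penrod and Wagner \cite{PeWa77}. They pointed out that Wilson's derivation is incomplete, and they analyzed a modified rule on the real line. Devijver and Kittler \cite{DeKi82} changed the rule so as to reduce the dependence, by editing one part of the sample with another. For an account of these developments see Devroye, Gy\"orfi, and Lugosi \cite[Chapter 19]{DeGyLu96}. For the original rule, we know of no earlier valid determination of the limit and no proof of the comparison with $L_{k\rm NN}$.

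Several of our tools are borrowed. Poisson approximation at Lebesgue points is standard; see Penrose and Yukich \cite{PeYu03}. Devroye, Gy\"orfi, Lugosi, and Walk \cite{DeGyLuWa17} use Lebesgue points to get a density-free limit law for the measure of a Voronoi cell, and we bound the intersection of two balls as they do. The cone argument in Section \ref{proof2} is due to Stone \cite{Sto77}, and inequality (\ref{e1}) is an instance of the theorem of Moore and Shannon \cite{MoSh56} on reliability functions. For $k=3$ we fix one label and compare two product measures. This device was used for intersecting families by Ellis, Keller, and Lifshitz \cite{ElKeLi19}. The extremal role of the majority of three among such families goes back to Frankl \cite{Fra87}.

\section{Results}

The limit of $L_n$ is described by editing a Poisson process. Let $Z_1,Z_2,\ldots$ be the points of a homogeneous Poisson process in $\R^d$, listed by increasing norm. The intensity plays no role, and we choose it so that a ball of radius $r$ holds $r^d$ points on average. Independently give each point the label $1$ with probability $p$ and the label $0$ with probability $q$, and define survival as above. We shall see that survivors exist almost surely. Put
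\[
\psi_{k,d}(p)=\PROB\{\text{the survivor nearest to the origin has label } 0\}~.
\]
The first theorem needs no continuity of the density or of $\eta$. Its proof is in Section \ref{proof1}.

\begin{theorem}
\label{thm:limit}
If $\mu$ is absolutely continuous, then for every odd $k$,
\[
\EXP\left[\left(L_n-L(\psi_{k,d})\right)^2\right]\to0~.
\]
\end{theorem}

In the next theorem, proved in Section \ref{proof2}, $\mu$ may be singular and may have atoms.

\begin{theorem}
\label{thm:main}
For every $d$ and every distribution of $(X,Y)$, the following hold.
\begin{itemize}
\item[(i)] For every odd $k$,
\[
\limsup_{n\to\infty}\EXP L_n\le L_{1\rm NN}~.
\]
\item[(ii)] For $k=3$,
\[
\limsup_{n\to\infty}\EXP L_n\le L_{3\rm NN}~.
\]
\item[(iii)] For every odd $k$,
\[
\limsup_{n\to\infty}\EXP L_n\le L_{k\rm NN}+\frac{c\log(k+1)}{k}~.
\]
\end{itemize}
\end{theorem}

Since $(2p-1)\beta_3(p)/q=q(1-2q)(3-2q)\le0.316$, part (ii) shows that the asymptotic error of the rule with $k=3$ never exceeds $1.316\,L^*$. The last term in (iii) may be compared with $L_{k\rm NN}-L^*$, which can be of order $k^{-1/2}$.

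The bound in (ii) is attained. Indeed, if $X$ is constant, then with probability tending to one $g_n(X)$ is the majority of $Y_1,\ldots,Y_k$, so that $\EXP L_n\to L_{k\rm NN}$.

\section{On Wilson's formula}

We now compare $\psi_{k,d}$ with the function $w_k$ of (\ref{wilson}). The two never coincide, but in high dimension the points near the origin are unlikely to share voters. The proof is in Section \ref{proof3}.

\begin{theorem}
\label{thm:formula}
Let $k$ be odd and $d\ge1$.
\begin{itemize}
\item[(i)] There exists $p_0<1$ such that $\psi_{k,d}(p)>w_k(p)$ for all $p\in(p_0,1)$.
\item[(ii)] For all $p\in[1/2,1]$,
\[
|\psi_{k,d}(p)-w_k(p)|\le130\,(k+d)^3(3/4)^{d/2}~.
\]
\end{itemize}
\end{theorem}

Thus, if $X$ has a density and $\eta$ is a constant in $(p_0,1)$, the asymptotic error is strictly larger than Wilson's value.

\section{When editing is strictly better}

When $\mu$ has a density, the comparison with the $k$-nearest neighbor rule becomes strict. It also extends to every $k$ once the dimension is large. This is shown in Section \ref{proof4}.

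\begin{theorem}
\label{thm:strict}
There is a universal constant $c$ with the following property. If $k\in\{1,3\}$, or if $k$ is odd and $d\ge c\log(k+1)$, then
\[
\psi_{k,d}(p)<\beta_k(p)\quad\text{for all } p\in(1/2,1)~.
\]
\end{theorem}

For such $k$ and $d$, and any density, $\lim_n\EXP L_n<L_{k\rm NN}$ unless $\eta(X)\in\{0,1/2,1\}$ almost surely. In that exceptional case both sides equal $L^*$. Whether $\psi_{k,d}\le\beta_k$ for the remaining pairs $(k,d)$ is left open.

\section{Proofs}

We begin with a description of editing that involves no geometry. A \emph{scheme} $H$ on a countable set $V$ is an infinite sequence $(v_i,N_i)_{i\ge1}$, where the $v_i$ are distinct elements of $V$ and $N_i$ is a $k$-element subset of $V\setminus\{v_i\}$. The sets $W_i=N_i\cup\{v_i\}$ may overlap in any way. Under $\PROB_p$, let the labels $(\xi_v)_{v\in V}$ be independent Bernoulli$(p)$ variables. For $a\in\{0,1\}$, define
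\[
A_i^a=\{\xi_{v_i}=a \text{ and the majority label in $N_i$ is } a\}~,\qquad
A^a=\bigcup_{i\ge1}\Big(A_i^a\setminus\bigcup_{j<i}A_j^{1-a}\Big)~.
\]
Let $\tau$ be the first $i$ for which $A_i^0\cup A_i^1$ occurs. Then $A^a=\{\tau<\infty,\ \xi_{v_\tau}=a\}$. The event $A^1$ is increasing, $A^0$ is decreasing, and flipping all labels exchanges the two. For $p\in[1/2,1]$, set
\[
e_H(p)=\PROB_p(A^0)=\PROB_q(A^1)~.
\]
The Poisson process defines a random scheme, in which $v_i=i$ and $N_i$ indexes the $k$ nearest neighbors of $Z_i$. For this \emph{Poisson scheme}, $\psi_{k,d}(p)=\EXP\,e_H(p)$.

We need two facts. The first is that for every scheme,
\begin{equation}
\label{tau}
\PROB_p\{\tau>J\}\le p^{J/(2k+1)}~.
\end{equation}
To see this, join $i,j\le J$ if $v_i\in N_j$ or $v_j\in N_i$. This graph has at most $kJ$ edges, so by Tur\'an's theorem it has an independent set $I$ with $|I|\ge J/(2k+1)$. The labels outside $\{v_i:i\in I\}$ determine the majorities in $N_i$, $i\in I$. Given these labels, the $\xi_{v_i}$, $i\in I$, disagree with their majorities independently, each with probability at most $p$. This proves (\ref{tau}). Since $\tau=1$ when $p=1$, we always have $\PROB_p(A^0)+\PROB_p(A^1)=1$.

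For the second fact, let $1/2<p<1$ and define $\gamma>1$ by $q=p^\gamma$. If $F$ is an increasing event that depends on finitely many labels, then
\begin{equation}
\label{iso}
\PROB_q(F)\le\PROB_p(F)^\gamma~;
\end{equation}
see Grimmett \cite[Theorem 2.38]{Gri99}. By monotone convergence, (\ref{iso}) extends to countable unions of such events. In particular, it applies to $A^1$ and to the events obtained from $A^1$ by fixing finitely many labels.

From now on we write $\beta=\beta_k(p)$ and $y=2p-1$.

\subsection{Proof of Theorem \ref{thm:limit}}
\label{proof1}

Let $f$ be the density. For $\mu$-almost every $x$, we have $f(x)>0$ and
\begin{equation}
\label{leb}
\lim_{r\downarrow0}\frac1{\lambda(B_{x,r})}\int_{B_{x,r}}\big(|f-f(x)|+|f\eta-f(x)\eta(x)|\big)\,d\lambda=0~.
\end{equation}
Fix such an $x$ and a number $R>0$, and define $\rho_n$ by $nf(x)\lambda(B_{0,\rho_n})=1$. Let $\Pi_n$ consist of those points $(X_i-x)/\rho_n$ that lie in $B_{0,R}$, with labels $\IND_{Y_i=g^*(x)}$.

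The number of points of $\Pi_n$ is binomial with success probability $O(1/n)$. Hence $\Pi_n$ is within total variation distance $O(1/n)$ of the labeled Poisson process with the same mean measure. By (\ref{leb}), the intensities of the labels $1$ and $0$ converge in $L^1(B_{0,R})$ to the constants $p(x)/\lambda(B_{0,1})$ and $(1-p(x))/\lambda(B_{0,1})$. Therefore $\Pi_n$ converges in total variation to the restriction to $B_{0,R}$ of the labeled process that defines $\psi_{k,d}(p(x))$.

Call a labeled configuration in $B_{0,R}$ \emph{decisive} if $B_{0,R/3}$ contains at least $k+1$ of its points, and one of these survives when the configuration is edited on its own. In that case each point of $B_{0,R/3}$ has $k$ neighbors within distance $2R/3$. Points outside $B_{0,R}$ then have no effect on the survivor nearest to the origin. As $\tau<\infty$ almost surely, the Poisson configuration is decisive with probability tending to one as $R\to\infty$. Letting first $n$ and then $R$ tend to infinity, we obtain
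\[
\PROB\{g_n(x)\ne g^*(x)\}\to\psi_{k,d}(p(x))~.
\]
For two such points $x\ne x'$, the corresponding balls are disjoint for large $n$. The same approximation on their union produces two independent Poisson processes, and so
\[
\PROB\{g_n(x)\ne g^*(x),\ g_n(x')\ne g^*(x')\}\to\psi_{k,d}(p(x))\,\psi_{k,d}(p(x'))~.
\]
By (\ref{excess}) and dominated convergence, $\EXP L_n\to L(\psi_{k,d})$ and the variance of $L_n$ tends to zero.
\qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{proof2}

For $i\le n$, let $v_i$ be the index of the $i$-th nearest neighbor of $X$, and let $N_i$ index the $k$ nearest neighbors of $X_{v_i}$ among the other observations. Extend this sequence to a scheme $H_n$ by using new indices for $i>n$. We first show that
\begin{equation}
\label{reduction}
\EXP L_n-L^*-\EXP\left[(2p(X)-1)\,e_{H_n}(p(X))\right]\to0~.
\end{equation}
Fix $J$ and put $S=W_1\cup\cdots\cup W_J$. We claim that
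\[
\Delta_n=\max_{j\in S}|\eta(X_j)-\eta(X)|\to0\quad\text{in probability}~.
\]

Let $X_0=X$ and $\ell=J+k+1$. For $a,b\in\{0,\ldots,n\}$, write $a\to b$ if $X_a\ne X_b$ and the open ball with center $X_a$ and radius $\|X_a-X_b\|$ contains at most $\ell$ of the points $X_0,\ldots,X_n$, counted with multiplicity. For every $j\in S$, we have $X_j=X_b$ for some $b$ that can be reached from $0$ along zero, one, or two arrows.

Cover $\R^d\setminus\{0\}$ by finitely many cones, say $\Gamma$ of them, such that any two vectors in one cone make an angle smaller than $\pi/3$. Fix $b$ and a cone, and consider all $a$ with $a\to b$ and $X_a-X_b$ in this cone. If $a'$ maximizes $\|X_a-X_b\|$ among them, then all of them satisfy $\|X_a-X_{a'}\|<\|X_b-X_{a'}\|$, so there are at most $\ell$ of them. Thus at most $\ell\Gamma$ arrows end at $b$.

Given $\epsilon>0$, choose a uniformly continuous function $\tilde\eta$ such that the set $E=\{|\eta-\tilde\eta|>\epsilon\}$ has $\mu(E)\le\epsilon$. Each index can be reached along at most two arrows from at most $3\ell^2\Gamma^2$ indices. By exchangeability,
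\[
\PROB\{X_j\in E\text{ for some } j\in S\cup\{0\}\}\le3\ell^2\Gamma^2\epsilon~.
\]
Moreover, $\max_{j\in S}\|X_j-X\|\le3\|X_{v_\ell}-X\|$, which tends to zero almost surely because $X$ lies in the support of $\mu$. Hence $\limsup_n\PROB\{\Delta_n>3\epsilon\}\le3\ell^2\Gamma^2\epsilon$, and the claim follows.

Now condition on $X_0,\ldots,X_n$. The variables $\IND_{Y_j=g^*(X)}$, $j\in S$, can be coupled with independent Bernoulli$(p(X))$ labels $\xi_j$ so that they all agree except with probability at most $J(k+1)\Delta_n$. If they agree and $\tau\le J$, then $g_n(X)\ne g^*(X)$ exactly when $A^0$ occurs. By (\ref{excess}) and (\ref{tau}), the absolute value of the expression in (\ref{reduction}) is at most
\[
J(k+1)\EXP\Delta_n+\EXP\left[p(X)^{J/(2k+1)}\IND_{p(X)<1}\right]~.
\]
Letting first $n$ and then $J$ tend to infinity proves (\ref{reduction}).

It now suffices to prove that, for every scheme $H$,
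\begin{align}
e_H(p)&\le q~, \label{e1}\\
e_H(p)&\le\beta\qquad\text{if } k=3~, \label{e2}\\
y\,(e_H(p)-\beta)&\le c\log(k+1)/k~. \label{e3}
\end{align}
For $p\in\{1/2,1\}$ we have $e_H(p)=\beta=q$, so we assume $1/2<p<1$.

\subsubsection*{Proof of part (i).}

By (\ref{iso}),
\[
p+p^\gamma=1=\PROB_p(A^1)+\PROB_q(A^1)\le\PROB_p(A^1)+\PROB_p(A^1)^\gamma~.
\]
Hence $\PROB_p(A^1)\ge p$, which is (\ref{e1}).
\qed

\subsubsection*{Proof of part (ii).}

Let $k=3$. Remove the pair $(v_1,N_1)$ from $H$, take the event $A^1$ of the remaining scheme, and fix $\xi_{v_1}=0$ in it. This gives an increasing event $F$ in the labels of $V\setminus\{v_1\}$. Put
\[
G=F\cap\{\text{the majority label in $N_1$ is }1\}~.
\]
When $\xi_{v_1}=0$, the event $A^1$ of the full scheme is $G$. By symmetry, when $\xi_{v_1}=1$, the event $A^0$ is $G$ with all labels flipped. Therefore
\[
e_H(p)=q(1-\PROB_p(G))+p\,\PROB_q(G)~.
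\]
Since $\beta_3(p)=q-pq(p-q)$, inequality (\ref{e2}) is equivalent to
\begin{equation}
\label{goal}
\frac{\PROB_p(G)}p-\frac{\PROB_q(G)}q\ge p-q~.
\end{equation}
We show that $F$ cannot be too unlikely, and then that this alone implies (\ref{goal}).

\medskip\noindent
\emph{Step 1: a lower bound for $\PROB_p(F)$.}
For $i\ge2$, let $T_i$ consist of $v_i$ and two elements of $N_i\setminus\{v_1\}$. If all labels in $T_i$ are ones, then $A_i^1$ occurs. If $A_i^0$ occurs, then $T_i$ contains at least two zeros. Because the $v_i$ are distinct, there is a first index $i>2$ with $T_i\ne T_2$. For this $i$, the event $F$ contains the two disjoint events
\[
\{T_2\text{ has no zero}\}\quad\text{and}\quad\{T_2\text{ has exactly one zero and $T_i$ has none}\}~.
\]
With $l=|T_2\setminus T_i|\in\{1,2,3\}$, the second event has probability $p^3\cdot lp^{l-1}q\ge3p^3q/4$. Thus
\begin{equation}
\label{mass}
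\PROB_p(F)\ge p^3(1+3q/4)\ge p^{13/5}~.
\end{equation}
The last inequality holds because $p^{-2/5}$ is convex and is at most $1+3q/4$ at $p=1$ and at $p=1/2$, where $2^{2/5}<11/8$.

\medskip\noindent
\emph{Step 2: reduction to one variable.}
For $\omega\in\{0,1\}^3$, let $u(\omega)$ be the $\PROB_p$-probability of $F$ given that the labels in $N_1$ equal $\omega$. Write $|\omega|$ for the number of ones in $\omega$. Applying (\ref{iso}) separately for each $\omega$, we see that the left-hand side of (\ref{goal}) is at least
\[
\Phi(u)=p^2u(111)-q^2u(111)^\gamma+pq\sum_{|\omega|=2}\left(u(\omega)-u(\omega)^\gamma\right)~.
\]
Note that $\Phi$ is concave.

The function $u$ is increasing, so its level sets give a representation $u=\sum_U\alpha_U\IND_U$. Here $U$ runs over the nonempty increasing subsets of $\{0,1\}^3$, the $\alpha_U$ are nonnegative, and by (\ref{mass}),
\[
\sum_U\alpha_U=u(111)\le1~,\qquad\sum_U\alpha_U\PROB_p(U)\ge p^{13/5}~.
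\]
Let $j(U)$ be the number of $\omega\in U$ with $|\omega|=2$. If $j(U)=j$, then there are $3-j$ coordinates that equal $1$ throughout $U$, so $\PROB_p(U)\le p^{3-j}$. Define
\[
t_0=1~,\quad t_1=p~,\quad t_2=p^2~,\quad t_3=p^{13/5}~.
\]
Then $\PROB_p(U)\le p^{13/5}/t_{j(U)}$ for every $U$, and hence
\[
\sum_U\alpha_U\le1\le\sum_U\frac{\alpha_U}{t_{j(U)}}~.
\]
By continuity, there are numbers $s_U\in[t_{j(U)},1]$ with $\sum_U\alpha_U/s_U=1$. Thus $u$ is a convex combination of the functions $s_U\IND_U$. Now $\Phi(s\IND_U)=\varphi_{j(U)}(s)$, where
\[
\varphi_j(s)=(p^2+jpq)\,s-(q^2+jpq)\,s^\gamma~.
\]
Since $\Phi$ and the $\varphi_j$ are concave, it is enough to check that $\varphi_j(s)\ge p-q$ at $s=1$ and at $s=t_j$. Using $p^\gamma=q$, we find
\[
\varphi_j(1)=\varphi_1(p)=\varphi_2(p^2)=p^2-q^2=p-q~.
\]
Only $\varphi_3(t_3)$ remains.

\medskip\noindent
\emph{Step 3: the remaining case.}
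Let $h(x)=x^{18/5}(3-2x)$. We must show that
\[
D(p)=h(p)-h(1-p)-(2p-1)\ge0\quad\text{on }[1/2,1]~.
\]
We have $D(1/2)=D(1)=0$, and
\[
D'(1/2)=2\left(\frac{31}5\,2^{-13/5}-1\right)>0
\]
because $(31/5)^5>9000>2^{13}$. Next, $h''(x)=\frac{18}{25}x^{8/5}(39-46x)$, so $D''(p)=h''(p)-h''(q)$ has the sign of
\[
(1+y)^{8/5}(1-\kappa y)-(1-y)^{8/5}(1+\kappa y)~,\qquad\kappa=\frac{23}{16}~.
\]
This is negative for $y\ge1/\kappa$. For $y<1/\kappa$ it has the sign of
\[
K(y)=\frac85\log\frac{1+y}{1-y}-\log\frac{1+\kappa y}{1-\kappa y}~.
\]
Here $K(0)=0$, and $K'(y)$ has the sign of
\[
\left(\frac85-\kappa\right)-\kappa\left(\frac{8\kappa}5-1\right)y^2~,
\]
which is positive at $y=0$ and decreasing. Thus $K$ first increases and then decreases to $-\infty$. Consequently there is a $p_1\in(1/2,1)$ such that $D$ is convex on $[1/2,p_1]$ and concave on $[p_1,1]$. On the first interval $D\ge0$ since $D(1/2)=0$ and $D'(1/2)>0$. On the second, $D\ge\min\{D(p_1),D(1)\}=0$. This proves (\ref{goal}), and with it (\ref{e2}).
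\qed

\subsubsection*{Proof of part (iii).}

Let $J=\lceil\log_2k\rceil$. By enlarging $c$, we may assume that $1\le J\le k/4$. For $i\le J$, let $C_i$ be the event that $N_i\setminus\{v_1,\ldots,v_J\}$ contains at least $m$ ones. These events are jointly independent of $\xi_{v_1},\ldots,\xi_{v_J}$, and $A^1$ contains the increasing event
\[
\tilde A=\bigcup_{i\le J}\Big(\{\xi_{v_i}=1\}\cap C_i\cap\bigcap_{j<i}\big(\{\xi_{v_j}=1\}\cup C_j\big)\Big)~.
\]
This event says that there is an $i\le J$ with $\xi_{v_i}=\IND_{C_i}$, and that $C_i$ occurs for the first such $i$. Replacing $\xi_{v_1},\ldots,\xi_{v_J}$ by fair coins can only lower its probability, which then becomes $\sum_{i\le J}2^{-i}\PROB_p(C_i)$. Therefore
\begin{align*}
e_H(p)&\le2^{-J}+\PROB\{\Bin(k-J,p)<m\}\\
&\le\frac1k+\beta+\sum_{l=k-J}^{k-1}\PROB\{\Bin(l,p)=m-1\}~.
\end{align*}
Each term of the sum is at most
\[
l^{-1/2}(1-y^2)^{l-m+1}(1+y)^{k-1-l}\le(2/k)^{1/2}e^{-ky^2/4+Jy}\le ck^{-1/2}e^{-ky^2/8}~,
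\]
where we used $Jy\le ky^2/8+2J^2/k$ and the boundedness of $J^2/k$. Since $ye^{-ky^2/8}\le ck^{-1/2}$, inequality (\ref{e3}) follows.
\qed

\subsection{Proof of Theorem \ref{thm:formula}}
\label{proof3}

Let $H$ be the Poisson scheme, and write
\[
r=\PROB_p\{\tau>1\}=p\beta+q(1-\beta)~.
\]
Then $w_k(p)=q\beta/(1-r)$. Also, $q^m\le\beta\le q$ and $r\le\min\{1/2,2q\}$.

\subsubsection*{Proof of part (i).}

We always have $e_H(p)\ge\PROB_p(A_1^0)=q\beta$. Fix a unit vector $z$. With some probability $\delta>0$, the Poisson process has one point in $B_{z,1/10}$, has $k+1$ points in $B_{2z,1/10}$, and has no other point in $B_{0,4}$. On this event, $N_1$ and $N_2$ are $k$-element subsets of $\{2,\ldots,k+2\}$. If in addition $\xi_1=1$ and $\xi_2=\cdots=\xi_{m+2}=0$, then both sets contain at least $m$ zeros. So $Z_1$ is deleted and $Z_2$ survives with label $0$. These labelings are disjoint from $A_1^0$, and hence
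\[
\psi_{k,d}(p)\ge q\beta+\delta pq^{m+1}~.
\]
On the other hand, $\beta=O(q^m)$ and $r=O(q)$ give $w_k(p)=q\beta+O(q^{m+2})$ as $q\downarrow0$.
\qed

\subsubsection*{Proof of part (ii).}

Put $J=k+d$, and let $\epsilon$ be the probability that $W_1,\ldots,W_J$ are not pairwise disjoint. When they are disjoint, the first $J$ trials are independent, so
\begin{equation}
\label{disjoint}
e_H(p)=(1-r^J)w_k(p)+\PROB_p(A^0\cap\{\tau>J\})~,\qquad\PROB_p\{\tau>J\}=r^J~.
\end{equation}
It follows that $|\psi_{k,d}(p)-w_k(p)|\le\epsilon+2^{-J}$, and it suffices to prove that
\begin{equation}
\label{eps}
\epsilon\le128J^3(3/4)^{d/2}~.
\end{equation}

Let $t=4J$ and $R=t^{1/d}$. The sets $W_1,\ldots,W_J$ are pairwise disjoint unless one of the following happens:
\begin{itemize}
\item[(a)] $B_{0,R}$ contains fewer than $J$ points;
\item[(b)] some point in $B_{0,R}$ has fewer than $k$ other points within distance $R$;
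\item[(c)] two points in $B_{0,R}$ are within distance $R$ of each other;
\item[(d)] two points in $B_{0,R}$ are both within distance $R$ of a third point.
\end{itemize}
A Poisson variable $M$ with mean $t$ satisfies $\PROB\{M<J\}\le2^J\EXP2^{-M}=(2/e^2)^J$. Let $U_1,U_2,U_3$ be independent and uniform on $B_{0,1}$. Computing the expected numbers of points, pairs, and triples in (b), (c), and (d) by the Mecke formula, we get
\[
\epsilon\le(1+t)\left(\frac2{e^2}\right)^J+\frac{t^2}2\PROB\{\|U_1+U_2\|\le1\}+\frac{t^3}2\PROB\{\|U_1+U_2+U_3\|\le1\}~.
\]

For $\|x\|=s$, set $\phi(s)=\PROB\{\|x+U_1\|\le1\}$. This function is nonincreasing. Also, $\PROB\{\|U_2+U_3\|\le s\}\le s^d$, so $\|U_2+U_3\|$ is stochastically larger than $\|U_2\|$. Thus both probabilities above are at most $\EXP\,\phi(\|U_2\|)$. As in \cite{DeGyLuWa17}, we enclose the intersection of two balls in a smaller ball: $B_{0,1}\cap B_{x,1}$ lies in the ball with center $x/2$ and radius $(1-s^2/4)^{1/2}$. This gives
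\begin{align*}
\EXP\,\phi(\|U_2\|)&\le d\int_0^1s^{d-1}(1-s^2/4)^{d/2}\,ds\\
&=\int_0^1\frac{1-s^2/4}{1-s^2/2}\left(s^d(1-s^2/4)^{d/2}\right)'ds\le\frac32\,(3/4)^{d/2}~.
\end{align*}
Since $2/e^2<(3/4)^{1/2}$ and $t\ge8$, we conclude that $\epsilon\le2t^3(3/4)^{d/2}$, which is (\ref{eps}).
\qed

\subsection{Proof of Theorem \ref{thm:strict}}
\label{proof4}

Fix $p\in(1/2,1)$, and suppose first that $k\in\{1,3\}$. By (\ref{e1}) and (\ref{e2}), $e_H(p)\le\beta$ for every scheme. So we only need the inequality to be strict with positive probability for the Poisson scheme.

Let $z$ be a unit vector and $J$ a positive integer. With positive probability, each of the balls $B_{jz,1/10}$, $j=1,\ldots,J$, holds exactly $k+1$ points, and $B_{0,J+1}$ holds no others. Each of these clusters is then edited on its own. If its labels are evenly split, it is deleted entirely. Otherwise, exactly the points with the majority label survive. Put
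\[
a=\PROB\{\Bin(k+1,p)<m\}~,\qquad b=\PROB\{\Bin(k+1,p)=m\}~.
\]
For such a configuration, $e_H(p)\le a/(1-b)+b^J$. Since $p>1/2$, we have $a/(1-b)<1/2$, and so
\[
\frac a{1-b}=a+b\,\frac a{1-b}<a+\frac b2=\beta~.
\]
Taking $J$ large settles this case.

Now let $k$ be any odd number. We first note that every scheme satisfies
\begin{equation}
\label{crude}
e_H(p)-\beta\le2k^2y\beta~.
\end{equation}
Indeed, if $A^0$ occurs, then either one of $N_1,\ldots,N_m$ has majority label $0$, or $\xi_{v_1}=\cdots=\xi_{v_m}=0$. Hence $e_H(p)\le m\beta+q^m\le(m+1)\beta$, which gives (\ref{crude}) for $y\ge1/(2k)$. For $y<1/(2k)$, use $e_H(p)\le1/2$ and
\begin{equation}
\label{betalow}
\beta\ge\frac{(1-y)^k}2\ge\frac{1-ky}2\ge\frac14~.
\end{equation}

Let $J=k+d$, and let $r$ and $\epsilon$ be as in Section \ref{proof3}. Suppose that $W_1,\ldots,W_J$ are pairwise disjoint. Their union has $N=J(k+1)\le J^2$ elements. By (\ref{disjoint}),
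\[
e_H(p)-\beta=-(1-r^J)(\beta-w_k(p))+Q~,
\]
where $Q=\PROB_p(A^0\cap\{\tau>J\})-r^J\beta$. Here $r^J\le1/4$ and, because $r\ge\beta$,
\[
\beta-w_k(p)=\frac{y\beta(1-\beta)}{1-r}\ge y\beta~.
\]

We claim that $Q\le2^{2-d}Ny\beta$. If $y\ge1/(2N)$, this follows from
\[
Q\le r^J\le(2q)^m2^{-(J-m)}\le2^{1-d}\beta~.
\]
Suppose that $y<1/(2N)$. The event $\{\tau>J\}$ depends on $N$ labels, and $A^0$ is decreasing. Making all the other labels fair can therefore only raise the probability of $A^0\cap\{\tau>J\}$. On the $N$ labels, the likelihood ratio of $\PROB_p$ to $\PROB_{1/2}$ lies between $(1-y)^N$ and $(1+y)^N$. By symmetry, $\PROB_{1/2}(A^0\cap\{\tau>J\})=2^{-J-1}$. Using (\ref{betalow}), we obtain
\[
Q\le2^{-J-1}\left((1+y)^N-(1-y)^{N+k}\right)\le2^{1-J}Ny\le2^{2-d}Ny\beta~,
\]
as claimed.

Finally, we average over the Poisson scheme, using (\ref{crude}) when $W_1,\ldots,W_J$ are not pairwise disjoint. This yields
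\[
\psi_{k,d}(p)-\beta\le y\beta\left(-\frac34(1-\epsilon)+2^{2-d}J^2+2k^2\epsilon\right)~.
\]
By (\ref{eps}), the expression in parentheses is negative as soon as $k^2(k+d)^3(3/4)^{d/2}$ is below a universal constant. This is so when $d\ge c\log(k+1)$ with $c$ large enough.
\qed

\end{document}
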